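\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.3cm,right=2.3cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
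\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\title[The Jordan form of the Atkin operator]{The Jordan form of the Atkin operator on Drinfeld cusp forms in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Jordan normal form of the Atkin operator $U_\p$ on Drinfeld cusp forms for $\G_0(\p)$, for every even $q$, every prime $\p$ of $\F_q[t]$ and every weight. All blocks have size exactly two, apart from an explicit list of blocks of size one. In particular $U_\p^2$ is always diagonalizable. We also find the Jordan form for $\G_0(\p^\nu)$ and for $\G_1(t)$, together with all eigenvalues and slopes of $U_t$. The main step is a construction of all generalized eigenforms of level one as harmonic cocycles given by determinants.
\end{abstract}

\maketitle

\section{Introduction}
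On classical cusp forms of level $N$, the Hecke operator at a prime $p\nmid N$ is normal for the Petersson product and therefore diagonalizable. The Atkin operator $U_p$ at a prime dividing $N$ is more delicate. Coleman and Edixhoven \cite{CE} proved that it is semisimple in weight $2$ if $p^3\nmid N$, and their result in higher weight is conditional.

Drinfeld modular forms carry no Petersson product, and in characteristic $2$ semisimplicity does fail. Examples caused by inseparable eigenvalues appear in Li--Meemark \cite{LM} and Joshi--Petrov \cite{JP}. The main theorem of Bandini and Valentino in \cite{BV1} says that, for even $q$ and odd weight, $U_t$ is not diagonalizable on cusp forms for $\G_0(t)$, trivial cases apart. They treat some even weights as well, and continue the study in \cite{BV2,BV3}, where the failure is related to the antidiagonal action of $U_t$ on newforms.

Later work has mostly concerned the eigenvalues. De Vries \cite{dV} proved that $\T_\p$ is injective in level one and, for even $q$, used a trace formula to list its eigenvalues of odd multiplicity. Hattori showed that the slopes of $U_t$ lie in $\frac12\Z$ and are eventually periodic in the weight \cite{H1,H2}. For odd $q$, Dalal \cite{Da} proved that a space of level $t$ and even dimension is the direct sum of its oldforms and newforms. Traces and slopes, however, cannot tell one block of size two from two blocks of size one. In this paper we find all the Jordan blocks when $q$ is even, without restriction on the weight or on the prime.

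Let $q=2^r$, let $A=\F_q[t]$ and let $\p\in A$ be monic and irreducible, with derivative $\p'$. For $k\geqslant2$ we write $S_k(\n)$ for the space $S^1_{k,m}(\G_0(\n))$ of cusp forms of weight $k$ and type $m$, where $2m\equiv k\pmod{q-1}$. There are no nonzero forms of any other type. We normalize the Atkin operator by $U_\p\varphi(z)=\sum_{\deg b<\deg\p}\varphi((z+b)/\p)$, as in \cite[Section 4]{BV1}. Put
\begin{gather*}
E(k):=\Big\{0\leqslant j\leqslant \tfrac k2-1\ :\ \tbinom{k-2-j}{j}\text{ is odd}\Big\},\qquad
\kappa(\p):=\sum_{f\text{ monic},\ f^2\mid\p'}q^{\deg f},\\
E_0(k):=\{j\in E(k)\ :\ k-2-2j\text{ is a positive multiple of }q-1\}.
\end{gather*}

\begin{thm}\label{ThmMain}
Let $q$ be even. For every prime $\p$ and every $k\geqslant 2$, the Jordan form of $U_\p$ on $S_k(\p)$ has the following blocks of size one:
\begin{itemize}
\item[{\bf 1.}] $\dim S_k(1)$ blocks with eigenvalue $0$;
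\item[{\bf 2.}] one block with eigenvalue $\p^{j+1}$ for each $j\in E_0(k)$;
\item[{\bf 3.}] if $k$ is even, $\kappa(\p)$ blocks with eigenvalue $\p^{k/2}$.
\end{itemize}
Every other block has size exactly two and nonzero eigenvalue. In particular $U_\p^2$ is diagonalizable.
\end{thm}

The sections are arranged as follows.

\noindent Section \ref{SecSetting} fixes the notations and passes to harmonic cocycles. As in B\"ockle--Gr\"af--Perkins \cite{BGP}, we filter the coefficient module by its simple factors.

\noindent In Section \ref{SecRuns} we attach to an integer $n\geqslant0$ a finite set of {\em runs}, which are ways of adding up its binary digits. Each run comes with a set $D$ of integers and with power series $\zeta_b\in\F_2[[t^{1/2}]]$ of valuation $b/2$, for $b\in D$.

\noindent Section \ref{SecLevelOne} builds a generalized eigenspace out of each run, and so describes $S_k(1)$ as a module for all Hecke operators at once (Theorem \ref{ThmModule}). The plan of labelling eigenvectors by critical points is borrowed from the Bethe ansatz for the Gaudin model (see \cite{MTV}), and our determinants are modelled on those of free fermions. No result from those theories is used.

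\noindent Section \ref{SecGamma0} deals with newforms, proves Theorem \ref{ThmMain} and extends it to the levels $\p^\nu$.

\noindent In Section \ref{SecGamma1} we turn to $\G_1(t)$, where the answer is uniform.

\begin{thm}\label{ThmGamma1}
Let $q$ be even and $k\geqslant2$. The nilpotent blocks of $U_t$ on $S^1_k(\G_1(t))$ have size one. The other blocks come from the pairs formed by some $j\in E(k)$ and a run on $k-2-2j$. Such a pair gives one block of size one if $D=\emptyset$, and $2^{|D|-1}$ blocks of size two otherwise, with
\[ \text{eigenvalue}\quad t^{j+1}\prod_{b\in D}\zeta_b\qquad\text{and slope}\quad j+1+\frac12\sum_{b\in D}b\,. \]
\end{thm}

\noindent Section \ref{SecExamples} contains examples and indicates what is not covered.

\section{Setting and notations}\label{SecSetting}
Throughout, $q=2^r$, so signs play no role. Let $F=\F_q(t)$ and $F_\infty=\F_q((1/t))$, with ring of integers $A_\infty$. Let $\C_\infty$ be the completion of an algebraic closure of $F_\infty$ and $\Omega=\C_\infty-F_\infty$. Let $K$ be an algebraic closure of $\F_q((t))$, with valuation $v$ such that $v(t)=1$. We regard eigenvalues as elements of $K$, through a fixed $F$-embedding of the algebraic closure of $F$ in $\C_\infty$. For $i\in\Z/r$ and a polynomial (or vector, or matrix) $a$ over $A$, we write $a^{(i)}$ for the result of raising its coefficients in $\F_q$ to the power $2^i$.

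\subsection{The Bruhat-Tits tree}
A non-oriented edge $e$ of the tree of $GL_2(F_\infty)$ is a chain of $A_\infty$-lattices $\cL_s\subsetneq\cL_{s+1}$ in $F_\infty^2$, $s\in\Z$, with $\cL_{s+2}=t\cL_s$. A submodule $\Lambda\subset A^2$ of finite index is discrete and cocompact in $F_\infty^2$. So the spaces $\Lambda\cap\cL_s$ are finite and exhaust $\Lambda$, and $\Lambda+\cL_s=F_\infty^2$ for large $s$. From then on their $\F_q$-dimension grows by one at each step. For large $\mu$ we denote by $\Lambda_\mu(e)$ the one of dimension $\mu$. We have
\[ \Lambda_\mu(e)\subset\Lambda_{\mu+1}(e),\qquad t\Lambda_\mu(e)\subset\Lambda_{\mu+2}(e),\qquad (g\Lambda)_\mu(ge)=g\Lambda_\mu(e) \]
for $g$ in the monoid $M$ of matrices in $M_2(A)$ with nonzero determinant.

\subsection{Cusp forms and Hecke operators}
Square roots are unique in characteristic $2$, so
\[ (\varphi|\gamma)(z):=(\det\gamma)^{k/2}(cz+d)^{-k}\varphi(\gamma z),\qquad \gamma=\sm abcd, \]
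is an action of $PGL_2(F)$ on functions on $\Omega$. On $GL_2(A)$ it is the usual action of weight $k$ and type $m$. The group $\G_0(\n)\subset GL_2(A)$ is defined by $c\equiv0$, and $\G_1(\n)$ by $c\equiv0$, $a\equiv d\equiv1\pmod\n$. Put $\G:=SL_2(A)$. Since $GL_2(A)=\F_q^*\times\G$, intersecting $\G_0(\n)$ with $\G$ does not change its cusp forms. On $S_k(\p^\nu)$ with $\nu\geqslant1$, and on $S_k(1)$, we have respectively
\[ U_\p\varphi=\p^{k/2}\sum_{\deg b<\deg\p}\varphi|\sm1b0\p,\qquad \T_\p\varphi=U_\p\varphi+\p^{k/2}\varphi|\sm\p001 . \]
The first formula also defines $U_t$ on $S^1_k(\G_1(t))$.

\subsection{Harmonic cocycles}
A harmonic cocycle with values in a vector space $V$ of characteristic $2$ is a function $\cc$ on non-oriented edges whose sum over the edges at any vertex is zero. If $g$ acts on $V$, put $(g*\cc)(e):=g\,\cc(g^{-1}e)$. For a finite dimensional $\G$-module $V$, let $C(V)$ be the space of $\G$-invariant harmonic cocycles. If $V$ is an $M$-module, $C(V)$ carries the commuting operators
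\[ \sT_\p\cc:=\sU_\p\cc+\sm100\p*\cc,\qquad\text{where}\quad \sU_\p\cc:=\sum_{\deg b<\deg \p}\sm\p b01*\cc . \]
As $g$ runs through the matrices in $\sT_\p$, the module $gA^2$ runs through the submodules of $A^2$ with quotient $A/\p$.

Let $N_n$ be the dual of the space of forms of degree $n$ in $X,Y$, with the action $(g\ell)(P)=\ell(P(aX+bY,cX+dY))$. For a congruence subgroup $\G'\subset\G$, Teitelbaum's residue map identifies $S^1_k(\G')$ with the $\G'$-invariant harmonic cocycles with values in $N_{k-2}$, and it turns $\varphi\mapsto\varphi|g^{-1}$ into $\cc\mapsto(\det g)^{1-k/2}g*\cc$ (\cite[Theorem 16]{T}, \cite[Section 5.2]{Bo}). Thus
\begin{equation}\label{EqNorm}
\T_\p=\p\,\sT_\p\qquad\text{and}\qquad U_\p=\p\,\sU_\p .
\end{equation}
By Shapiro's lemma this space of cocycles is $C(\mathrm{Ind}_{\G'}^{\G}N_{k-2})$.

\subsection{Coefficient modules}
The {\em digits} of $n\geqslant0$ are the powers of $2$ occurring in its binary expansion. Let $L_n$ be the tensor product, over the digits $x$ of $n$, of the two dimensional modules on which $g\in M$ acts through the matrix of $x$-th powers of its entries. For $i\in\Z/r$, let $V_i$ be the two dimensional module on which $g$ acts through $g^{(i)}(0)$. For $I\subset\Z/r$ put $\sigma_I:=\bigotimes_{i\in I}V_i$. The $\sigma_I$ are the distinct simple modules of $SL_2(\F_q)$, and the Steinberg module $\St=\sigma_{\Z/r}$ is projective \cite[Chapter 10]{Bon}. The next two lemmas are known (compare \cite{BGP}).

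\begin{lem}\label{LemExact}
One has $C(V)\simeq\Hom_{SL_2(\F_q)}(\St,V)$. Hence $C$ is exact and commutes with extension of scalars, and $\dim C(V)$ is the multiplicity $[V:\St]$ of $\St$ as a composition factor for $SL_2(\F_q)$.
\end{lem}

\begin{proof}
A fundamental domain for $\G$ is a half line with vertices $v_0,v_1,\dots$ and edges $e_s=v_sv_{s+1}$ \cite[II.1.6]{Se}. For $s\geqslant1$ the stabilizer of $v_s$ fixes $e_s$ and is transitive on the other edges at $v_s$. So harmonicity at $v_s$ just defines $\cc(e_s)$, with the required invariance, in terms of $\cc(e_{s-1})$. The stabilizer $G=SL_2(\F_q)$ of $v_0$ is transitive on the edges at $v_0$, and that of $e_0$ is a Borel subgroup $H$. Therefore $C(V)=\{y\in V^H:\sum_{\gamma\in G/H}\gamma y=0\}$. This is $\Hom_G(\St,V)$, because $\St$ is the permutation module on $G/H$ modulo the constants.
\end{proof}

Since $N_n$ is defined over $F$, we may compute Jordan forms over $K$. From now on the coefficient modules are taken over $K$.

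\begin{lem}\label{LemJH}
The $M$-module $N_{k-2}$ has a filtration with quotients $\det^j\otimes L_{k-2-2j}$, one for each $j\in E(k)$.
\end{lem}

\begin{proof}
Sort the monomials in $X,Y$ by the parity of their exponents. This shows that $N_{2a+1}\simeq N_1\otimes N_a^{[2]}$, and that $N_{2a}$ has a filtration with quotients $N_a^{[2]}$ and $\det\otimes N_{a-1}^{[2]}$, where $[2]$ is the Frobenius twist. By Lucas's theorem, the sets $J_n=E(n+2)$ satisfy the matching recursion $J_{2a+1}=2J_a$, $J_{2a}=2J_a\sqcup(2J_{a-1}+1)$.
\end{proof}

\section{Binary digits and critical points}\label{SecRuns}

\subsection{Runs}
A {\em token} is a positive integer together with a {\em class} in $\Z/r$.

\begin{defin}
Let $n\geqslant0$. Start with the digits $2^s$ of $n$ as tokens, $2^s$ having class $s\bmod r$. As long as two tokens have the same class, make the following {\em move}. Take two tokens $x<x'$ of the same class $i$, with $x'$ as small as possible, and remove them. Then either {\em keep} their sum $x+x'$ as a new token of class $i+1$, or {\em discard} it. A {\em run} on $n$ is a complete sequence of such choices.
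\end{defin}

For a run $\rho$, let $B_i$ and $D_i$ be the sets of kept and of discarded sums of two tokens of class $i$. Put $B=\bigcup B_i$ and $D=D(\rho)=\bigcup D_i$. Let $I(\rho)$ be the set of classes in which no token is left at the end. The sums which occur in a run are sums of different sets of at least two digits. So they are distinct, none is a power of $2$, and the run is determined by $n$ and $D$.

At each move the tokens below $x'$ have distinct classes. So $x$ and $x'$ are the two smallest tokens of their class, and $x'$ increases from one move to the next. In particular all tokens created later exceed $x'$. Let $X_i$ be the set of all tokens of class $i$ which ever occur, together with an extra token $\infty_i$ of value $\infty$ if $i\in I(\rho)$. It follows that, for some $l=l_i\geqslant 0$,
\begin{equation}\label{EqPairs}
X_i=\{x_1<\dots<x_{2l+1}\},\qquad B_i\cup D_i=\{x_1+x_2,\ x_3+x_4,\ \dots,\ x_{2l-1}+x_{2l}\}.
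\end{equation}

\subsection{Dimensions}
In the Grothendieck ring of $SL_2(\F_q)$ one has $[V_i]^2=2+[V_{i+1}]$. Applying this relation at each move gives
\begin{equation}\label{EqGroth}
[L_n]=\sum_{\rho}2^{|D(\rho)|}\,[\sigma_{I(\rho)^c}],
\end{equation}
where $\rho$ ranges over the runs on $n$ and $I^c$ is the complement of $I$.

\begin{lem}\label{LemDim}
For $I\subsetneq\Z/r$ one has $\dim C(L_n\otimes\sigma_I)=\sum_{I(\rho)=I}2^{|D(\rho)|}$.
\end{lem}

\begin{proof}
By Lemma \ref{LemExact} and \eqref{EqGroth}, we must show that $[\sigma_J\otimes\sigma_I:\St]$ is $1$ for $J=I^c$ and $0$ otherwise. This is clear if $I\cap J=\emptyset$. If not, choose $i\in I\cap J$ with $i-1\notin I\cap J$. For $s=i,i+1,\dots,i+r-1$ in turn, replace $[V_s]^2$ by $2+[V_{s+1}]$ in every monomial which it divides. The exponent of $[V_s]$ at its turn is $2$ for the first $s$, at most $2$ for the last, and at most $3$ in between. So the final monomials are squarefree. Such a monomial contains $[V_i]$ only if the last step produced it, and then it does not contain $[V_{i-1}]$. Hence none of them is $[\St]$.
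\end{proof}

\subsection{Critical points}

\begin{lem}\label{LemHensel}
Fix a run. Put $\zeta_x=t^{x/2}$ for the digits $x$, and $\zeta_{\infty_i}=0$. There are unique $\zeta_b\in\F_2[[t^{1/2}]]$, for $b\in B\cup D$, with $v(\zeta_b)=b/2$ and such that for every $i$
\begin{equation}\label{EqCrit}
h_i(Z):=\prod_{x\in X_i}(Z-\zeta_x)\qquad\text{has derivative}\qquad h_i'(Z)=\prod_{b\in B_i\cup D_i}(Z^2-\zeta_b).
\end{equation}
\end{lem}

\begin{proof}
Write $\zeta_x=t^{x/2}y_x$ for finite $x$, so that $y_x=1$ for the digits and the $y_b$ are the unknowns. With the notation of \eqref{EqPairs}, put $b_s=x_{2s-1}+x_{2s}$, so that $b_1<\dots<b_l$. The coefficient of $Z^{2(l-a)}$ in $h_i'$ is the elementary symmetric function of degree $2a$ in the $\zeta_x$, which is
\[ t^{(b_1+\dots+b_a)/2}\big(y_{x_1}\cdots y_{x_{2a}}+O(t^{1/2})\big). \]
Substitute $Z^2=\zeta_{b_s}$ in $h_i'$. The lowest power of $t$ occurs exactly for $a=s-1$ and $a=s$. After dividing by it, the equation $h_i'=0$ is a polynomial equation over $\F_2[t^{1/2}]$ whose reduction is
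\[ y_{x_1}\cdots y_{x_{2s-2}}\,y_{b_s}^{\,l-s}\,(y_{b_s}+y_{x_{2s-1}}y_{x_{2s}})=0 . \]
We get one equation for each unknown. The reduced system has the solution $y=(1,\dots,1)$, and its Jacobian there is unitriangular when the $b$ are ordered by size. By Hensel's lemma this solution lifts uniquely. The $\zeta_{b_s}$ are then $l$ distinct roots of $h_i'$, seen as a monic polynomial of degree $l$ in $Z^2$.
\end{proof}

For $b\in B_i\cup D_i$ define a ring homomorphism $\iota_b:A\to K$ by $\iota_b(a)=a^{(i)}(\zeta_b)$. It is injective, since $0<v(\zeta_b)<\infty$. Put
\[ R_\rho:=K[\varepsilon_b:b\in D]/(\varepsilon_b^2:b\in D),\qquad
\lambda_\rho(a):=\prod_i\prod_{b\in D_i}a^{(i)}(\zeta_b+\varepsilon_b)=\prod_{b\in D}\big(\iota_b(a)+\varepsilon_b\,\iota_b(a')\big). \]
The function $\lambda_\rho$ is multiplicative, and every element of the maximal ideal $\m$ of $R_\rho$ has square zero.

\section{Action of $\T_\p$ on cusp forms of level one}\label{SecLevelOne}
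This section proves the following result. By \eqref{EqNorm}, its case $I=\emptyset$ describes $S_k(1)$.

\begin{thm}\label{ThmModule}
For $I\subsetneq\Z/r$ there is an isomorphism
\[ C(N_{k-2}\otimes\sigma_I)\simeq\bigoplus_{(j,\rho)}R_\rho, \]
where $j\in E(k)$ and $\rho$ is a run on $k-2-2j$ with $I(\rho)=I$. For every $\p$, the operator $\sT_\p$ acts on the summand of $(j,\rho)$ as multiplication by $\p^j\lambda_\rho(\p)$.
\end{thm}

\subsection{Determinants}
Let $R$ be a commutative $K$-algebra. Put $u_+=(1,0)$ and $u_-=(0,1)$, seen as rows or as columns. For $\Lambda$, $e$ and large $\mu$, choose $\F_q$-bases $(y_a)$ of $\Lambda_{\mu+1}(e)$ and $(\bar y_a)$ of $\Lambda_\mu(e)$, and set
\[ \omega^i_\mu(\Lambda,e):=\bigwedge_{a=1}^{\mu+1}y_a^{(i)}(Z^2)\wedge\bigwedge_{a=1}^{\mu}Z\,\bar y_a^{(i)}(Z^2)\ \in\ \bigwedge\nolimits_R^{2\mu+1}R[Z]^2\qquad(i\in\Z/r). \]
We omit $\Lambda$ when it is $A^2$. For two families indexed by $i$, the sign $\doteq$ means equality up to factors $\alpha^{2^i}$, with one $\alpha\in\F_q^*$ for all $i$. Since $\prod_i\alpha^{2^i}=\alpha^{q-1}=1$, {\em it becomes an equality on taking the product over $i$}. A change of bases only changes the $\omega^i_\mu$ by such factors.

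Let $f\in R[Z]$ be monic of degree $s$ and let $\xi\in R^2$ be a row. The coefficients of the remainder of $\xi y$ modulo $f$ are $s$ linear forms in $y\in R[Z]^2$. Denote their exterior product by $[f,\xi]$, and put $[f]:=[f,u_+]\wedge[f,u_-]$. A {\em monomial} is a scalar multiple of an exterior product of factors $[f,\xi]$. Its {\em modulus} is the product of the corresponding $f$. Thus $[f]$ has modulus $f^2$.

The form $[(Z-w)^s,\xi]$ is the exterior product of the first $s$ Taylor coefficients of $\xi y$ at $w$. For $s=2$ this gives
\begin{equation}\label{EqQuad}
[Z^2-w^2,(X,Y)]=X^2\,[Z^2-w^2,u_+]+XY\,\partial_w[Z-w]+Y^2\,[Z^2-w^2,u_-].
\end{equation}

\begin{lem}\label{LemKey}
Let $\mu$ be large in terms of $e$. For $w\in R$, $s\geqslant0$ and a monomial $\Phi$ with modulus $H$ of degree $2(\mu-s)+1$,
\[ \big(\Phi\wedge[(Z-w)^{s+1}]\big)\big(\omega^i_{\mu+1}(e)\big)\doteq H(w)\,\big(\Phi\wedge[(Z-w)^s]\big)\big(\omega^i_\mu(e)\big). \]
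The implied $\alpha$ does not depend on $R$, $w$, $s$ or $\Phi$.
\end{lem}

\begin{proof}
Let $P_\mu$ be the $\F_q$-span of the $2\mu+1$ factors of $\omega^0_\mu(e)$. Then $P_\mu+ZP_\mu\subset P_{\mu+1}$, and $u_\pm\in P_{\mu+1}$ for large $\mu$. Consider $u_+$, $u_-$ and the vectors $(Z-w)y$, where $y$ runs through those factors. For each $w\in\overline{\F}_q$ they are linearly independent, as one sees by evaluating a relation at $Z=w$. Their determinant in a basis of $P_{\mu+1}$ is thus an element of $\F_q[w]$ without roots, that is, a nonzero constant. Hence, identically in $w$,
\[ \omega^i_{\mu+1}(e)\doteq u_+\wedge u_-\wedge\bigwedge_y\,(Z-w)y, \]
where $y$ now runs through the factors of $\omega_\mu^i(e)$.

The two Taylor coefficients of order $0$ kill the $(Z-w)y$ and have determinant $1$ on $u_+,u_-$. Those of order $a\geqslant1$ of $(Z-w)y$ are those of order $a-1$ of $y$. Finally, multiplication by $Z-w$ on $R[Z]/(f)$ has determinant $f(w)$, so it multiplies $\Phi$ by $H(w)$.
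\end{proof}

As $R$ is arbitrary, we may take $w$ to be an indeterminate in the lemma and differentiate with respect to it.

\subsection{The cocycle of a run}
Fix a run $\rho$ on $n$, and put $R=R_\rho$ and $V=L_n\otimes\sigma_{I(\rho)}$. Call the digits and the $\infty_i$ the {\em outer} tokens. The other tokens are the elements of $B$. We view $V$ as the space of multilinear forms in rows $\xi_x$, one for each outer token $x$. Then $g\in M$ acts by the substitution
\begin{equation}\label{EqSubst}
\xi_x\mapsto\xi_x\,g^{(i)}(\zeta_x^2)\qquad(x\in X_i).
\end{equation}
Put
\[ G_i:=\prod_{b\in B_i}(Z^2-\zeta_b),\qquad Y_i:=\prod_{b\in D_i}(Z^2-\zeta_b-\varepsilon_b),\qquad \tilde h_i:=h_i+Z\,(Y_iG_i-h_i'). \]
By \eqref{EqCrit}, $\tilde h_i$ is monic and congruent to $h_i$ modulo $\m$, and $\tilde h_i'=Y_iG_i$. Since $h_i$ has simple roots, $\tilde h_i=\prod_{x\in X_i}(Z-\tilde\zeta_x)$ with $\tilde\zeta_x\in\zeta_x+\m$. Note that $\tilde\zeta_x^2=\zeta_x^2$.

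Take a row $\xi_x$ for every token $x$ and a further row $\eta_b$ for every $b\in B$. The monomial
\[ \Phi_i:=\bigwedge_{x\in X_i}[Z-\tilde\zeta_x,\xi_x]\wedge\bigwedge_{b\in B_i}[Z^2-\zeta_b,\eta_b] \]
has modulus $H_i=\tilde h_iG_i$, of odd degree $2\mu_i+1$. Let $w_0=1/t$. Then $H_i(w_0)$ is a unit, because the roots of $H_i$ modulo $\m$ have positive valuation. For large $\mu$ define
\[ \Psi_{i,\mu}:=H_i(w_0)^{\mu_i-\mu}\;\Phi_i\wedge[(Z-w_0)^{\mu-\mu_i}],\qquad
\Theta_\mu(\Lambda,e):=\sum\ \prod_{i\in\Z/r}\Psi_{i,\mu}\big(\omega^i_\mu(\Lambda,e)\big). \]
The sum is over the $2^{|B|}$ ways of choosing $(\xi_b,\eta_b)\in\{(u_+,u_-),(u_-,u_+)\}$ for all $b\in B$. The result is multilinear in the outer rows, so it lies in $V\otimes R$. By Lemma \ref{LemKey},
\[ \cc_\rho(e):=\Theta_\mu(A^2,e) \]
does not depend on $\mu$, once $\mu$ is large.

\begin{prop}\label{PropEigen}
One has $\cc_\rho\in C(V)\otimes R$, and $\sT_\p\cc_\rho=\lambda_\rho(\p)\,\cc_\rho$ for every $\p$.
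\end{prop}

\begin{proof}
Each step involves finitely many edges and lattices, and we take $\mu$ large for all of them.

{\em Harmonicity.} Fix a vertex and let $\Lambda=A^2$. For $\mu$ of the right parity, $\Lambda_{\mu-1}(e)$ and $\Lambda_{\mu+1}(e)$ are the same for the $q+1$ edges $e$ at this vertex, and $\Lambda_\mu(e)$ runs through the spaces in between. So $\Lambda_\mu(e)=\Lambda_{\mu-1}(e)+\F_q(Xy+Y\bar y)$, with fixed $y,\bar y$ and with $(X:Y)\in\PP^1(\F_q)$. Then $\omega^i_\mu(e)$ is linear in $(X^{2^i},Y^{2^i})$, and $\cc_\rho(e)$ is a form of degree $q-1$ in $(X,Y)$. Every such form has sum zero over $\PP^1(\F_q)$.

{\em Invariance.} We claim that for $g\in M$
\begin{equation}\label{EqEquiv}
\Theta_\mu(gA^2,e)=\chi_\mu(\det g)\,(g*\cc_\rho)(e),\qquad
\chi_\mu(a):=\prod_i a^{(i)}(w_0^2)^{\mu-\mu_i}\prod_{b\in B}\iota_b(a)^2 .
\end{equation}
For $g\in\G$ this is the invariance of $\cc_\rho$.

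First let $b\in B_i$, and let all rows be arbitrary. If the factor $[Z^2-\zeta_b,\eta_b]$ is removed from $\Psi_{i,\mu}$, the remaining modulus is $\tilde h_i$ times a polynomial in $Z^2$. Its derivative is divisible by $G_i$, so it vanishes at $\sqrt{\zeta_b}$. By \eqref{EqQuad} and the derivative of Lemma \ref{LemKey} with $s=0$, the quadratic form $\eta_b\mapsto\Psi_{i,\mu}(\omega^i_\mu(g^{-1}e))$ has no mixed term. It is therefore a linear form in the row $\eta_b^{[2]}$ of the squares of the entries of $\eta_b$.

Now $\omega^i_\mu(gA^2,e)$ is the image of $\omega^i_\mu(g^{-1}e)$ under $g^{(i)}(Z^2)$. Pull $\Psi_{i,\mu}$ back by this matrix. The factor $[(Z-w_0)^{\mu-\mu_i}]$ is multiplied by $(\det g)^{(i)}(w_0^2)^{\mu-\mu_i}$, each $\xi_x$ undergoes \eqref{EqSubst}, and $\eta_b$ becomes $\eta_b\,g^{(i)}(\zeta_b)$. A token $b\in B_i$ has class $i+1$. So $\xi_b$ and $\eta_b^{[2]}$ are multiplied by the same matrix $\gamma=g^{(i+1)}(\zeta_b^2)$, whose determinant is $\iota_b(\det g)^2$. Any bilinear form $\beta$ satisfies
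\[ \beta(u_+\gamma,u_-\gamma)+\beta(u_-\gamma,u_+\gamma)=\det\gamma\cdot\big(\beta(u_+,u_-)+\beta(u_-,u_+)\big). \]
Applying this to each $b\in B$ proves \eqref{EqEquiv}.

{\em Hecke action.} Let $d=\deg\p$. The submodules of $A^2$ with quotient $A/\p$ are the $\Lambda^\eta=\{y:\eta y=0\text{ in }A/\p\}$, where $\eta=(a,1)$ with $a\in A/\p$, or $\eta=(1,0)$. Since $\chi_\mu(\p)\in K^*$, by \eqref{EqEquiv} it suffices to prove
\begin{equation}\label{EqGoal}
\sum_\eta\Theta_\mu(\Lambda^\eta,e)=\chi_\mu(\p)\lambda_\rho(\p)\,\cc_\rho(e).
\end{equation}
Let $T_i$ be the set of the $d$ embeddings $\tau:A/\p\to K$ which act on $\F_q$ as the $2^i$-th power. The $\tau(t)$ are the roots of $\p^{(i)}$. Their Vandermonde determinant $\Delta_i$ has square $\mathrm{disc}(\p)^{2^i}$, so $\Delta_i\doteq1$.

The map $y\mapsto\eta y$ from $(A^2)_{\mu+d}(e)$ to $A/\p$ is onto with kernel $\Lambda^\eta_\mu(e)$, and likewise for $\mu+1$. Complete bases of the two kernels by preimages of $1,t,\dots,t^{d-1}$. For $\tau\in T_i$ we have $\tau(\eta)\,y^{(i)}(Z^2)\equiv\tau(\eta y)$ modulo $Z^2-\tau(t)$. So the $2d$ linear forms making up $\bigwedge_{\tau\in T_i}[Z^2-\tau(t),\tau(\eta)]$ kill the factors of $\omega^i_\mu(\Lambda^\eta,e)$, and have determinant $\Delta_i^2$ on the $2d$ added factors. Hence
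\[ \prod_i\Psi_{i,\mu}\big(\omega^i_\mu(\Lambda^\eta,e)\big)=\prod_i\Big(\Psi_{i,\mu}\wedge\bigwedge_{\tau\in T_i}[Z^2-\tau(t),\tau(\eta)]\Big)\big(\omega^i_{\mu+d}(e)\big). \]

The right side is a quadratic form in each $\tau(\eta)$, and the $rd$ embeddings $\tau$ are the powers $\tau_0^{2^s}$, $0\leqslant s<rd$, of one of them. Expand it by \eqref{EqQuad}. For $\eta=(X,Y)$ each term is a constant times $\tau_0(X^NY^{2(q^d-1)-N})$, where $N=\sum_sa_s2^s$ with $a_s\in\{0,1,2\}$. The sum of this expression over $\eta$ is $1$ if $N=q^d-1$, and $0$ otherwise. Moreover $N=q^d-1$ forces $a_0=1$, then $a_1=1$, and so on. Thus summing over $\eta$ replaces each $[Z^2-\tau(t),\tau(\eta)]$ by $\partial_w[Z-w]$ at $w=\sqrt{\tau(t)}$.

Let $H=\tilde h_iG_i\cdot(Z^2-w_0^2)^{\mu-\mu_i}$ be the modulus of $\Psi_{i,\mu}$. For indeterminates $w_1,\dots,w_d$, applying Lemma \ref{LemKey} $d$ times gives
\[ \Big(\Psi_{i,\mu}\wedge\bigwedge_{s=1}^d[Z-w_s]\Big)\big(\omega^i_{\mu+d}(e)\big)\doteq\prod_{s=1}^dH(w_s)\prod_{1\leqslant s<s'\leqslant d}(w_s^2-w_{s'}^2)\cdot\Psi_{i,\mu}\big(\omega^i_\mu(e)\big). \]
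Differentiate once in each of $w_1,\dots,w_d$, and then let their squares be the $\tau(t)$, $\tau\in T_i$. The second product has zero derivatives and becomes $\Delta_i\doteq1$. Since $H'=Y_iG_i^2\cdot(Z^2-w_0^2)^{\mu-\mu_i}$, the first becomes
\[ \prod_{b\in D_i}\p^{(i)}(\zeta_b+\varepsilon_b)\cdot\prod_{b\in B_i}\iota_b(\p)^2\cdot\p^{(i)}(w_0^2)^{\mu-\mu_i}. \]
The product of these over $i$ is $\lambda_\rho(\p)\chi_\mu(\p)$, which proves \eqref{EqGoal}.
\end{proof}

\subsection{Non-vanishing}

\begin{prop}\label{PropNonzero}
The cocycle $\cc_\rho$ is nonzero modulo $\m$.
\end{prop}

\begin{proof}
We work modulo $\m$. For the edge $e$ through $A_\infty^2$ and $tA_\infty\oplus A_\infty$ we can take
\[ \omega^i_\mu(e)=\bigwedge_{0\leqslant a\leqslant\mu}Z^au_+\wedge\bigwedge_{0\leqslant a<\mu}Z^au_-\,. \]
We shall choose the outer rows among $u_\pm$ so that the sum defining $\cc_\rho(e)$ has a unique term of least valuation.

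Each factor $[f,u_\pm]$ of $\Phi_i$ now has a sign $\pm$. We also give it a {\em position}, equal to twice the valuation of the roots of $f$. So $Z-\zeta_x$ has position $x$, and $Z^2-\zeta_b$ has position $b/2$, midway between the two summands of $b$. By \eqref{EqPairs} the positions in $\Phi_i$ are distinct. For real $s\geqslant0$, let $Q_i(s)$ be the sum of the integers $\pm\deg f$ over the factors of $\Phi_i$ with position greater than $s$.

The determinant $\Psi_{i,\mu}(\omega^i_\mu(e))$ splits into one block for each sign, and it vanishes unless both are square, that is, unless $Q_i(0)=1$. In that case the blocks are confluent Vandermonde matrices. The factors $(Z-w_0)^{\mu-\mu_i}$ contribute $H_i(w_0)^{\mu-\mu_i}$, which cancels the scalar in $\Psi_{i,\mu}$. What remains is the product of the resultants of $f$ and $\bar f$, over the unordered pairs of factors of $\Phi_i$ with equal sign. Such a resultant is nonzero, and its valuation is $\frac12\deg f\deg\bar f$ times the smaller position. The sum of $\deg f\deg\bar f$ over the pairs of equal sign with both positions greater than $s$ is $\frac14Q_i(s)^2$ plus a quantity independent of the signs. Therefore a nonzero term has valuation
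\[ \text{constant}+\frac18\sum_i\int_0^nQ_i(s)^2\,ds . \]

With the notation of \eqref{EqPairs}, $Q_i$ is odd on the intervals $(0,x_1),(x_2,x_3),\dots,(x_{2l},x_{2l+1})$, so $Q_i^2\geqslant1$ there. Beyond $x_{2l+1}$ it is zero. Between the summands of a discarded sum, $Q_i^2\geqslant0$. Between the summands of a kept sum, $Q_i$ is even and jumps by $\pm2$ at the midpoint, so $Q_i^2$ has mean at least $2$.

Assign signs to the tokens, from the largest down, as follows. The largest token of each class gets $+$. The summands $x<x'$ of a discarded sum get $+$ and $-$ respectively. Both summands of a kept sum $b$ get the sign of $b$. This fixes the outer rows and singles out one term. Recall that $Z^2-\zeta_b$ has the sign opposite to that of the token $b$. So in this term $Q_i(0)=1$, and $Q_i$ takes the values $1,0,1$ across a discarded pair, and $1,0,2,1$ or $1,2,0,1$ across a kept pair. All the lower bounds above are attained.

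Take any other nonzero term with the same outer rows. Let $b=x+x'\in B_i$ be the first kept sum of the run at which the sign differs. Among the factors of $\Phi_i$ with position at most $x'$, only $Z^2-\zeta_b$ has changed sign. Since $Q_i(0)=1$, we get $Q_i=1\pm4$ just after $x'$, and $x'<n$. So this term has strictly larger valuation.
\end{proof}

\subsection{Proof of Theorem \ref{ThmModule}}
Let $\mathbb T$ be the polynomial algebra over $K$ in the $\sT_\p$.

{\em Different pairs $(j,\rho)$ give different systems of eigenvalues.} For monic $a$, the reduction of $a^j\lambda_\rho(a)$ modulo $\m$ is $\prod_{\iota\in\Sigma}\iota(a)$. Here $\Sigma$ consists of the homomorphisms $a\mapsto a^x$ for the digits $x$ of $j$, and the $\iota_b$ for $b\in D$. The valuations of the $\iota(t)$ are the powers of two $x$ and the numbers $b/2$, which are not powers of two. So these homomorphisms are distinct, and $\Sigma$ determines $j$, $D$ and hence $\rho$.

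Suppose that $\Sigma$ and $\Sigma'$ give the same function on primes, hence on monic polynomials, and let $s=|\Sigma|\geqslant|\Sigma'|$. Take $s$ successive differences, with arbitrary increments $a_1,\dots,a_s\in A$, at a monic polynomial of large degree. For $\Sigma$ the result is the permanent of $(\iota(a_l))_{\iota,l}$, which is also its determinant. For $\Sigma'$ it is the analogous determinant, or $0$ if $|\Sigma'|<s$. Distinct homomorphisms $A\to K$ are linearly independent, so $\bigwedge_{\iota\in\Sigma}\iota$ is nonzero and determines $\Sigma$. Thus $\Sigma=\Sigma'$.

{\em The map $\mathbb T\to R_\rho$, $\sT_\p\mapsto\lambda_\rho(\p)$, is onto.} Its image contains $\lambda_\rho(a)$ for all monic $a$. The linear part of this element is a nonzero multiple of $\sum_b\iota_b(a')\iota_b(a)^{-1}\varepsilon_b$. For $a=1+t^N$ with $N$ odd, the coefficient of $\varepsilon_b$ has valuation $(N-1)b/2$. The $b$ are distinct, so any given nontrivial linear relation among these coefficients fails for large $N$. Hence the linear parts span $\m/\m^2$, and the image is $R_\rho$.

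{\em Conclusion.} Let $V=L_n\otimes\sigma_I$, and let $\rho$ be a run on $n$ with $I(\rho)=I$. By Proposition \ref{PropEigen}, the map
\[ \Hom_K(R_\rho,K)\longrightarrow C(V),\qquad \ell\mapsto(1\otimes\ell)(\cc_\rho) \]
is $\mathbb T$-linear, so its kernel is an $R_\rho$-submodule. The source is isomorphic to $R_\rho$, and its unique minimal submodule is spanned by the reduction map $R_\rho\to K$. By Proposition \ref{PropNonzero} the kernel is therefore zero. The images for different runs have different systems of eigenvalues, so their sum is direct. By Lemma \ref{LemDim} it is all of $C(V)$.

By Lemmas \ref{LemExact} and \ref{LemJH}, $C(N_{k-2}\otimes\sigma_I)$ has a filtration whose quotients are the spaces $C(L_{k-2-2j}\otimes\sigma_I)$, with $\sT_\p$ multiplied by $\p^j$. No two quotients share a system of eigenvalues, so the filtration splits. \qed

\begin{cor}\label{CorBlocks}
On the summand of $(j,\rho)$, the operator $\sT_\p$ has the nonzero eigenvalue $\p^j\prod_{b\in D}\iota_b(\p)$. It has one block of size one if $D=\emptyset$, and $2^{|D|-1}$ blocks of size two otherwise. In particular the blocks of size one of $\T_\p$ on $S_k(1)$ have eigenvalues $\p^{j+1}$, one for each $j\in E_0(k)$.
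\end{cor}

\begin{proof}
The $\iota_b$ are injective and $\p'\neq0$. So if $D\neq\emptyset$, the nilpotent part $\varepsilon$ of $\lambda_\rho(\p)$ is not in $\m^2$. As $\varepsilon^2=0$, it can replace one of the generators $\varepsilon_b$, and $R_\rho$ is free over $K[\varepsilon]/(\varepsilon^2)$.

Each $n$ has exactly one run with $D=\emptyset$. Along it, the sum of $2^i$ over the current tokens, $i$ being the class, stays congruent to $n$ modulo $q-1$, and some token remains if $n>0$. So this run has $I(\rho)=\emptyset$ exactly when $n$ is a positive multiple of $q-1$.
\end{proof}

\section{Action of $U_\p$ on cusp forms for $\G_0(\p)$}\label{SecGamma0}

\subsection{Oldforms and newforms}
We use the Fricke involution and the trace maps as in \cite[Section 3]{BV1}. Put $W\varphi=\varphi|\sm01\p0$, $\widetilde U=\p^{-k/2}U_\p$ and $\widetilde T=\p^{-k/2}\T_\p$. Then $W^2=1$. The trace $\Tr:S_k(\p)\to S_k(1)$ is the identity on $S_k(1)$, because the index of $\G_0(\p)$ is odd. The identity matrix and the $\sm011b$ are coset representatives, which gives $\Tr=1+\widetilde UW$. Hence
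\begin{equation}\label{EqTrace}
\widetilde U=W+\Tr W\ \text{ on }S_k(\p),\qquad \widetilde T=\widetilde U+W=\Tr W\ \text{ on }S_k(1).
\end{equation}
Put $S^{\rm old}=S_k(1)+WS_k(1)$ and $S^{\rm new}=\Ker(\Tr)\cap\Ker(\Tr W)$. Both are stable under $W$ and $U_\p$.

\begin{prop}\label{PropOldNew}
One has $S_k(\p)=S_k(1)\oplus WS_k(1)\oplus S^{\rm new}$. On $S^{\rm old}$ the operator $U_\p$ is conjugate to $\T_\p\oplus0$, and on $S^{\rm new}$ it equals $\p^{k/2}W$.
\end{prop}

\begin{proof}
We first show that $1$ is not an eigenvalue of $\widetilde T$. Otherwise Corollary \ref{CorBlocks} gives a run on some $n$ with $I(\rho)=\emptyset$ and $\prod_{b\in D}\iota_b(\p)=\p^{n/2}$. Some token is left at the end, so $\sum_{b\in D}b<n$. For $\p=t$ the two sides thus have different valuations. For $\p\neq t$, let $s=v(\p-\p(0))$ and let $x$ be the smallest digit of $n$. In $\F_q[[t^{1/2}]]$, the first nonconstant term of $\p^{n/2}$ has valuation $sx/2$, while that of $\iota_b(\p)$ has valuation $sb/2>sx/2$. This is again a contradiction.

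By \eqref{EqTrace}, the composite of $(\varphi,\psi)\mapsto\varphi+W\psi$ with $(\Tr,\Tr W)$ is the endomorphism $\sm{1}{\widetilde T}{\widetilde T}{1}$ of $S_k(1)^2$. Its square is $(1+\widetilde T)^2$, so it is invertible, and the decomposition follows. Also by \eqref{EqTrace}, $\widetilde U=W$ on $S^{\rm new}$ and $\widetilde U(\varphi+W\psi)=\widetilde T\varphi+W\varphi$. Now $\widetilde T$ is invertible by Corollary \ref{CorBlocks}. So $\widetilde U$ kills $WS_k(1)$ and acts as $\widetilde T$ on its complement $\{\varphi+W\widetilde T^{-1}\varphi\}$ in $S^{\rm old}$.
\end{proof}

\subsection{The Fricke involution}
Let $X$ be the Drinfeld modular curve $X_0(\p)$ over $\C_\infty$. The involution $W$ acts on it and exchanges its two cusps. Fixed points of such involutions are governed by class numbers (see \cite{Sch}), and we include the count that we need.

\begin{lem}\label{LemFixed}
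The involution $W$ has $\kappa(\p)$ fixed points on $X$. The map $\Omega\to X$ is unramified above them.
\end{lem}

\begin{proof}
Let $\G_0$ be the image of $\G_0(\p)$ in $PGL_2(F)$, and let $\G^+$ be the group generated by $\G_0$ and $W$. If $z\in\Omega$ lies above a fixed point, its stabilizer in $\G^+$ is finite of even order. So it contains an involution. An involution has trace zero, whence $z^2\in F$. Since $z\notin F$, any nonscalar $\sm abcd$ fixing $z$ has $a=d$ and $c\neq0$. Its determinant $(cz+a)^2$ is not a square in $F$, so it does not belong to $\G_0$. Hence the stabilizer has order two and meets $\G_0$ trivially.

Conversely, an involution in $\G^+-\G_0$ has a unique representative $w=\sm abca\in M_2(A)$ with $w^2=\p$ and $w\equiv\sm0*00\pmod\p$, and all such matrices occur. Its only fixed point is $(a+\sqrt\p)/c\in\Omega$. So we must count these $w$ up to conjugation by $\G_0(\p)$. Any $w\in M_2(A)$ with $w^2=\p$ reduces to a nonzero nilpotent matrix modulo $\p$, and $GL_2(A)$ is transitive on the possible kernels, with stabilizer $\G_0(\p)$. It is therefore the same to count all such $w$ up to conjugation by $GL_2(A)$. These classes correspond to the homothety classes of $A$-lattices $\Lambda\subset F(\sqrt t)$ which are stable under $\sqrt\p$.

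Let $A'=\F_q[\sqrt t]$. Each class contains exactly one $\Lambda$ with $A'\Lambda=A'$. Then $A'/\Lambda$ is cyclic, say isomorphic to $A/f$ with $f$ monic, and $\Lambda=Ay+fA'$ with $y$ a unit modulo $f$. The lattices with a given $f$ correspond to the elements of $(A'/f)^*/(A/f)^*$. This group has order $q^{\deg f}$, because $A'/f$ and $A/f$ have the same residue fields. Write $\sqrt\p=a_0+a_1\sqrt t$ with $a_0,a_1\in A$, so that $\p'=a_1^2$. The lattice is stable under $\sqrt\p$ exactly when $f\mid a_1$, that is, when $f^2\mid\p'$.
\end{proof}

Since $(1+W)^2=0$, the blocks of $W$ have size at most two, and the number of blocks of size one is the dimension of $\Ker(1+W)/\Ima(1+W)$.

\begin{prop}\label{PropFricke}
On $S_k(\p)$, the involution $W$ has $\kappa(\p)$ blocks of size one if $k$ is even, and none if $k$ is odd.
\end{prop}

\begin{proof}
The group $\G_1(\p)$ has no torsion of odd order. If $X_1(\p)$ has genus $g$ and $s\geqslant2$ cusps, its cusp forms of weight $k$ are the sections of a line bundle of degree $k(g+s-1)-s$ (see \cite{G1} and \cite[Section 5]{Bo}). This degree exceeds $2g-2$, so $H^1$ vanishes. The sheaf $\mathcal M$ of cusp forms of weight $k$ on $X$ is the part of the direct image which is invariant under $\G_0(\p)/\G_1(\p)$. This group has odd order, so $H^1(X,\mathcal M)=0$.

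Let $\mathcal F$ be the direct image of $\mathcal M$ on $X/W$, and let $\mathcal I\subset\mathcal K$ be the image and the kernel of $1+W$ on $\mathcal F$. They agree wherever $X\to X/W$ is \'etale. We have $H^1(\mathcal I)=0$ since $\mathcal I$ is a quotient of $\mathcal F$, and then $H^1(\mathcal K)=0$ since $\mathcal K/\mathcal I$ has finite support. It follows that $\Ker(1+W)/\Ima(1+W)$, computed on $S_k(\p)$, is $H^0(\mathcal K/\mathcal I)$. So it suffices to compute in the completed stalk at each fixed point.

Let $z_0\in\Omega$ be the fixed point of $w=\sm abca$ as above. Then $y=z-z_0$ is a local parameter on $X$. With $\beta=c/\sqrt\p\neq0$, the action on the completed stalk $\C_\infty[[y]]$ of $\mathcal M$ is
\[ \varphi(y)\mapsto(1+\beta y)^{-k}\varphi(\bar y),\qquad \bar y=\frac{y}{1+\beta y}. \]
Multiplication by $y^k$ identifies this with the action of $y\mapsto\bar y$ on $y^k\C_\infty[[y]]$. The ring of invariants is $O=\C_\infty[[\pi]]$ with $\pi=y\bar y$, and $y+\bar y=\beta\pi$. For $k=2l$ the module is $\pi^l(O\oplus yO)$, and $1+W$ has kernel $\pi^lO$ and image $\pi^{l+1}O$. For $k=2l+1$ it is $\pi^l(\pi O\oplus yO)$, and kernel and image are both $\pi^{l+1}O$. Each fixed point thus contributes $1$ for even $k$ and $0$ for odd $k$. Now apply Lemma \ref{LemFixed}.
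\end{proof}

\subsection{The Jordan form}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Proposition \ref{PropOldNew} and Corollary \ref{CorBlocks}, $S^{\rm old}$ gives the blocks in {\bf 1} and {\bf 2}, and otherwise only blocks of size two with nonzero eigenvalue. The involution $W$ exchanges the two summands of $S^{\rm old}$, so it has no block of size one there. By Proposition \ref{PropFricke}, the operator $U_\p=\p^{k/2}W$ on $S^{\rm new}$ has the blocks in {\bf 3}, and otherwise blocks of size two. In characteristic $2$ the square of a block of size two is scalar.
\end{proof}

We recover the theorem of Bandini and Valentino, with the exact range of its trivial cases.

\begin{cor}
For even $q$ and odd $k$, the operator $U_t$ is diagonalizable on $S_k(t)$ if and only if $k\leqslant q+1$.
\end{cor}

\begin{proof}
By \cite[Sections 4.3 and 4.4]{BV1}, for every $k$,
\begin{equation}\label{EqDimt}
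\dim S_k(t)=\#\{0\leqslant j\leqslant k-2\ :\ 2j\equiv k-2\ (\mathrm{mod}\ q-1)\}.
\end{equation}
For odd $k$ this is twice the number of odd $s>0$ with $s(q-1)\leqslant k-2$. So the space is zero for $k<q+1$. For $k=q+1$ it has dimension two, with eigenvalues $0$ and $t$.

Let $k>q+1$. The space $S_k(1)$ has the basis $g^ah^b$, with $a\geqslant0$, $b\geqslant1$ and $a(q-1)+b(q+1)=k$, where $g,h$ are the generators of \cite{G2}. The number $a+b$ determines $(a,b)$, is one of the above $s$, and is not $1$. Hence $\dim S_k(t)>2\dim S_k(1)$. So $S^{\rm new}\neq0$, and all its blocks have size two.
\end{proof}

\subsection{Powers of $\p$}
Larger blocks appear when the level is a higher power of $\p$, but only for the eigenvalue $0$.

\begin{thm}
Let $q$ be even and $\nu\geqslant2$, and put $\delta_s=\dim S_k(\p^s)$. The blocks of $U_\p$ on $S_k(\p^\nu)$ with nonzero eigenvalue are the same as on $S_k(\p)$. The number of nilpotent blocks of size at least $s$ is $\delta_{\nu-s+1}-\delta_{\nu-s}$ for $1\leqslant s<\nu$, is $\delta_0$ for $s=\nu$, and is $0$ for $s>\nu$.
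\end{thm}

\begin{proof}
Let $\G'=\G\cap\G_0(\p^{\nu-1})$, and let $\G''\subset\G'$ be the subgroup where the upper right entry is divisible by $\p$. Up to a scalar, $U_\p$ is the isomorphism $\varphi\mapsto\varphi|\sm100\p$ from $S_k(\p^\nu)$ to $S^1_k(\G'')$, followed by the trace to $\G'$. This trace is obtained by applying $C$ to the natural surjection $\mathrm{Ind}_{\G''}^\G N_{k-2}\to\mathrm{Ind}_{\G'}^\G N_{k-2}$. So $U_\p S_k(\p^\nu)=S_k(\p^{\nu-1})$ by Lemma \ref{LemExact}. It follows that $U_\p^s$ has image $S_k(\p^{\nu-s})$ for $s<\nu$. For $s\geqslant\nu$ it has rank $\delta_1-\delta_0$, by Theorem \ref{ThmMain}. Take differences of consecutive ranks.
\end{proof}

\section{Action of $U_t$ on cusp forms for $\G_1(t)$}\label{SecGamma1}

\begin{proof}[Proof of Theorem \ref{ThmGamma1}]
Let $\G'=\G\cap\G_0(t)$. For $g=\sm abcd$ put $\psi_I(g)=\prod_{i\in I}d(0)^{2^i}$. The $\psi_I$ with $I\subsetneq\Z/r$ are the $q-1$ characters of $\G'/\G_1(t)$. So the space of $\G_1(t)$-invariant cocycles with values in $N_{k-2}$ is the direct sum of the spaces
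\[ \mathcal S_I=\{\cc\ :\ \gamma*\cc=\psi_I(\gamma)^{-1}\cc\ \text{ for all }\gamma\in\G'\}. \]

{\em The case $I\neq\emptyset$.} Let $\ell:\sigma_I\to K$ be the tensor product of the second coordinates. If $g\in M$ is upper triangular modulo $t$, then $\ell\circ g=\psi_I(g)\ell$. Hence $1\otimes\ell$ maps $C(N_{k-2}\otimes\sigma_I)$ to $\mathcal S_I$. It intertwines $\sT_t$ with $\sU_t$, because $\psi_I\sm100t=0$. It is injective, because the $\ell\circ\gamma$, $\gamma\in\G$, span the dual of the simple module $\sigma_I$.

Its image contains $\sU_t\cc$ for every $\cc\in\mathcal S_I$. Indeed, let $y\in\sigma_I$ be the tensor product of the columns $u_-$, and let $\Xi\subset M$ be the set of matrices of determinant $t$ whose first column is divisible by $t$. For $g\in\Xi$ and $\gamma\in\G'$ one has $g\gamma y=\psi_I(\gamma)gy$. So
\[ \tilde\cc=\sum_{g\in\Xi/\G'}g*(\cc\otimes y) \]
is well defined, and it is $\G$-invariant since $\G\Xi=\Xi$. The cosets are represented by the $\sm tb01$ with $b\in\F_q$, for which $\ell(gy)=1$, and by $\sm01t0$, for which $\ell(gy)=0$. Thus $(1\otimes\ell)\tilde\cc=\sU_t\cc$.

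As $\sT_t$ is invertible, $\mathcal S_I$ is the direct sum of $\Ker\sU_t$ and a copy of $C(N_{k-2}\otimes\sigma_I)$. Since $\iota_b(t)=\zeta_b$, Corollary \ref{CorBlocks} gives the asserted blocks for the pairs with $I(\rho)=I$.

{\em The case $I=\emptyset$.} Here $\mathcal S_\emptyset$ corresponds to $S_k(t)$. The oldforms account for the kernel and for the pairs with $I(\rho)=\emptyset$. It remains to match $S^{\rm new}$ with the pairs for which $I(\rho)=\Z/r$.

By \eqref{EqDimt}, $\dim S_k(t)$ is the dimension of the subspace of $N_{k-2}$ fixed by the diagonal torus of $SL_2(\F_q)$. The weights of $\sigma_J$ are the sums $\sum_{i\in J}\pm2^i$, with $0\leqslant i<r$. So its fixed subspace has dimension $1$ if $J=\emptyset$, dimension $2$ if $J=\Z/r$, and is zero otherwise. By Lemmas \ref{LemExact} and \ref{LemJH} and by \eqref{EqGroth},
\[ \dim S^{\rm new}=\dim S_k(t)-2[N_{k-2}:\St]=[N_{k-2}:\sigma_\emptyset]=\sum_{(j,\rho):\ I(\rho)=\Z/r}2^{|D(\rho)|}. \]
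For such a pair each $h_i$ has the root $0$. Setting $Z=0$ in \eqref{EqCrit} shows that the product of the $\zeta_x$ over the finite $x\in X_i$ equals $\prod_{b\in B_i\cup D_i}\zeta_b$. Multiplying over $i$ and cancelling the kept sums gives $t^{j+1}\prod_{b\in D}\zeta_b=t^{k/2}$, which is the eigenvalue on $S^{\rm new}$. Finally, such a pair has $D=\emptyset$ exactly when $k-2-2j=0$. This happens once for even $k$ and never for odd $k$, in agreement with Theorem \ref{ThmMain}, since $\kappa(t)=1$.
\end{proof}

\section{Examples and further questions}\label{SecExamples}

\begin{exe}
Let $q=2$ and $k=9$, so that $E(k)=\{0\}$ and the digits of $k-2$ are $1,2,4$. There are three runs, with $D=\emptyset$, $\{3\}$ and $\{7\}$. For the second one, $h_0=(Z-t^{1/2})(Z-t)(Z-t^2)$ and $\zeta_3=t^{3/2}+t^{5/2}+t^3$. Hence $U_t$ acts on the eight dimensional space $S_9(t)$ with three zero blocks, one block of size one with eigenvalue $t$, and two blocks of size two, with eigenvalues $t^{5/2}+t^{7/2}+t^4$ and $t^{9/2}$.

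More generally, for $q=2$ the slope $\frac52$ requires $j=0$ and $D=\{3\}$. So its multiplicity is $2$ if $k\equiv1\pmod4$ and $0$ otherwise. This pattern was observed for $8\leqslant k\leqslant98$ in \cite[Section 6]{BV1}.
\end{exe}

\begin{exe}
Inseparability does not account for all blocks of size two, even in odd weight. Let $q=4$, $k=45$ and $j=0$. The digits $1,2,8,32$ of $43$ have classes $0,1,1,1$. The run which discards $2+8$ has $I(\rho)=\emptyset$ and $h_1=(Z-t)(Z-t^4)(Z-t^{16})$. So $\T_t$ on $S_{45}(1)$, and $U_t$ on $S_{45}(t)$, have a block of size two with eigenvalue $t^6+t^{18}+t^{21}\in A$. Li and Meemark \cite{LM} asked whether separable eigenvalues can be responsible for non-diagonalizability.
\end{exe}

Our results leave out two cases. The construction of Section \ref{SecLevelOne} relies on the vanishing of the derivative of $Z^2$, and says nothing about odd $q$. We have also not treated levels with two distinct prime factors, where one would first need the Jordan form of $\T_\p$ in a level prime to $\p$ other than $1$.

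\end{document}
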